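\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rd}{{\rr^3}}
\newcommand{\Id}{\mathbf{I}_3}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\vip}{\vskip.13cm}

\begin{document}

\title[A direct coupling for the Kac--Landau system]
{A direct coupling of Kac's particle system with independent Landau processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fournier and Guillin on the convergence of Kac's
conservative particle system to the homogeneous Landau equation, locally in time for hard
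potentials and uniformly in time for Maxwell molecules. The $3N\times3N$ diffusion matrix of the
system lies at bounded Hilbert--Schmidt distance from a block diagonal matrix. This is enough to
couple the particles, in one step, with \emph{independent} nonlinear processes. The argument
also improves the rate for the squared Wasserstein distance, from almost $N^{-1/4}$ (almost
$N^{-1/3}$ with finite entropy) to $N^{-1/2}$ for Maxwell molecules and almost $N^{-1/2}$ for hard
potentials, with no assumption on the entropy.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Landau equation}
Fix $\gamma\in[0,1]$. For $z\in\rd$, let $\Pi_{z^\perp}$ be the orthogonal projection onto $z^\perp$ and put
$$
a(z)=|z|^{2+\gamma}\Pi_{z^\perp},\qquad \sigma(z)=|z|^{1+\gamma/2}\Pi_{z^\perp},\qquad b(z)=-2|z|^\gamma z .
$$
We study the particle approximation of the spatially homogeneous Landau equation
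\begin{equation}\label{landau}
\partial_tf_t(v)=\frac12\,\mathrm{div}_v\int_\rd a(v-y)\big[f_t(y)\nabla f_t(v)-f_t(v)\nabla f_t(y)\big]dy .
\end{equation}
One speaks of Maxwell molecules when $\gamma=0$ and of hard potentials when $\gamma\in(0,1]$. The
basic theory is due to Villani \cite{V} in the first case and to Desvillettes and Villani \cite{DV} in the second.

\subsection{Notation}
For a probability measure $\mu$ on $\rd$, we write $m_p(\mu)=\int|v|^p\mu(dv)$ and
$\cE_\alpha(\mu)=\int\exp(|v|^\alpha)\mu(dv)$, and $\mu\in\cP_p(\rd)$ means that $m_p(\mu)<\infty$.
The quadratic Wasserstein distance is denoted by $\cW_2$. We set $a(\mu,v)=\int a(v-y)\mu(dy)$ and
$b(\mu,v)=\int b(v-y)\mu(dy)$. Matrices of any size carry the Hilbert--Schmidt norm
$\|A\|=(\Tr AA^*)^{1/2}$. A point $x\in(\rd)^N$ has Euclidean norm $|x|$ and empirical measure
$\mu_x=N^{-1}\sum_i\delta_{x_i}$.

\subsection{Weak solutions}
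For $\varphi\in C^2(\rd)$, let
$L\varphi(v,y)=\frac12\Tr[a(v-y)D^2\varphi(v)]+b(v-y)\cdot\nabla\varphi(v)$.

\begin{defi}
A weak solution of \eqref{landau} is a family $(f_t)_{t\ge0}$ of probability measures, with
$m_{2+\gamma}(f_t)$ locally bounded in $t$, such that for $\varphi\in C^2_b(\rd)$ and $t\geq0$,
\begin{equation}\label{weak}
\int\varphi\,df_t=\int\varphi\,df_0+\int_0^t\iint L\varphi(v,y)f_s(dv)f_s(dy)\,ds .
\end{equation}
\end{defi}

For the initial data considered below, such a solution exists and is unique, see \cite[Theorem 2]{FG}.
We use neither fact, since our estimates hold for any weak solution.

\subsection{The particle system}
Let $N\ge2$, let $B=(B^{ij})_{1\le i<j\le N}$ be a family of independent Brownian motions in $\rd$,
and extend it by $B^{ji}=-B^{ij}$ and $B^{ii}=0$. Kac's system for \eqref{landau} is the process
$V=(V^1,\dots,V^N)$ solving
\begin{equation}\label{kac}
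dV^i_t=\frac1N\sum_{j=1}^Nb(V^i_t-V^j_t)\,dt+\frac1{\sqrt N}\sum_{j=1}^N\sigma(V^i_t-V^j_t)\,dB^{ij}_t,
\end{equation}
with $V_0$ independent of $B$. We write $\mu^N_t=\mu_{V_t}$.

\begin{prop}\label{wp}
Equation \eqref{kac} has a pathwise unique global strong solution. Almost surely, $\sum_iV^i_t$ and
$\sum_i|V^i_t|^2$ do not depend on $t$.
\end{prop}

\subsection{Propagation of chaos}
We prove the following.

\begin{thm}\label{main}
Let $(f_t)_{t\ge0}$ be a weak solution of \eqref{landau} and let $V$ solve \eqref{kac}. Suppose that
$M_p:=m_p(f_0)+\E[m_p(\mu^N_0)]$ is finite for every $p\ge2$, and put
$$
\delta=\E[\cW_2^2(\mu^N_0,f_0)]+N^{-1/2}.
$$

(i) If $\gamma=0$, then
$$
\sup_{t\ge0}\E[\cW_2^2(\mu^N_t,f_t)]\le C\delta,
$$
where $C$ depends only on an upper bound for $M_5$.

\vip
(ii) If $\gamma\in(0,1]$ and $\cE_\alpha(f_0)<\infty$ for some $\alpha\in(\gamma,2)$, then for all $T>0$ and $\eta\in(0,1)$,
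$$
\sup_{t\in[0,T]}\E[\cW_2^2(\mu^N_t,f_t)]\le C\delta^{1-\eta},
$$
where $C$ depends only on $\eta,T,\gamma,\alpha$ and on upper bounds for $\cE_\alpha(f_0)$ and the $M_p$.
\end{thm}

This contains all four bounds of the main theorem of Fournier and Guillin \cite[Theorem 4]{FG}.
There, $V_0$ is exchangeable, so that $\E[m_p(\mu^N_0)]=\E[|V^1_0|^p]$, and the bound in both (i) and (ii) is
$C(\E[\cW_2^2(\mu^N_0,f_0)]+N^{-r})^{1-\eta}$, with $r=1/4$ in general and $r=1/3$ when $f_0$ has
finite entropy. To recover it, note that $N^{-1/2}\le N^{-r}$ and that $\delta\le 2M_2+1$.

For i.i.d.\ initial velocities with law $f_0$, we have $\delta\le CN^{-1/2}$ by \eqref{iid} below. In general
this order cannot be improved, even at $t=0$: take $f_0$ uniform on two points. Letting $N\to\infty$ also
gives back the uniqueness of $(f_t)_{t\geq 0}$ under the assumptions of the theorem.

\subsection{References on propagation of chaos}
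The problem was posed by Kac \cite{K} for the Boltzmann equation, for which Mischler and Mouhot \cite{MM}
obtained time-uniform rates. Carrapatoso \cite{C} introduced \eqref{kac} and adapted their
method to it when $\gamma=0$. Non-conservative approximations of \eqref{landau} are studied in \cite{FGM,F,FH}.

The closest work is \cite{FG}. Its proof couples the particles with \emph{dependent} nonlinear
processes, through a regularized optimal coupling of Gaussian vectors in $\rd$. A second coupling,
following Cortez and Fontbona \cite{CF}, then decouples small blocks of these processes. Time uniformity is
deduced from the relaxation of the particle system to equilibrium, which needs a third coupling, an
inequality of Rousset \cite{R} and estimates on Wishart matrices. None of these steps appears below.
We do not need the ellipticity of $a(f_t,\cdot)$ or the regularity of its square root either.

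Among later results, Guo \cite{G} treats hard potentials through the BBGKY hierarchy, and Feng and Wang
\cite{FW1} prove convergence without rate for all $\gamma\in[-3,1]$. For $\gamma=0$,
Feng, Liu and Wang \cite{FLW} bound the normalized relative entropy by $C_\varepsilon N^{-1/2+\varepsilon}$
uniformly in time. They assume tensorized initial data, with a Gaussian upper bound and bounds on three
derivatives of $\log f_0$. See \cite{FW2} for entropy estimates in the Coulomb case.
We know of no proof other than \cite{FG} that gives rates under the assumptions of Theorem \ref{main}.

\subsection{Scheme of the proof}
Write \eqref{kac} as one equation in $\rr^{3N}$,
$$
dV_t=\bb(V_t)\,dt+S(V_t)\,dB_t,\qquad \bb(x)_i=b(\mu_x,x_i).
$$
The diffusion matrix $A(x)=S(x)S(x)^*$ has the $3\times3$ blocks
\begin{equation}\label{blocks}
A(x)_{ii}=a(\mu_x,x_i),\qquad A(x)_{ij}=-N^{-1}a(x_i-x_j)\quad(i\ne j).
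\end{equation}
The off-diagonal blocks, which encode the conservation laws, are the obstacle to independence. There
are about $N^2$ of them, each of size $1/N$, so their total Hilbert--Schmidt norm is of order $1$.
Now in dimension $n$, one has $\|A^{1/2}-D^{1/2}\|^2\le\sqrt n\,\|A-D\|$, however degenerate $A$ and $D$ are.
Taking $n=3N$, we see that adding or removing the off-diagonal blocks costs only $N^{-1/2}$ per particle.

For hard potentials we add them: $N$ independent Landau processes solve \eqref{kac} up to a small
remainder, and a Tanaka-type stability estimate concludes. For Maxwell molecules we remove them: up to a
small remainder, the particles solve $N$ separate equations, which are strictly contractive.

The individual ingredients are known. Comparison with independent nonlinear processes is the method
of McKean and Sznitman \cite{S}, and treating $f_t^{\otimes N}$ as an approximate solution of the particle
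dynamics is also the starting point of the relative entropy method \cite{JW,FLW}. The square root
inequality is a form of the Powers--St\o rmer inequality \cite{PS}, used with $n=3$ in \cite{F,FG}.
The cancellation in Lemma \ref{coef} and the logarithmic truncation in Section \ref{sechard} come from
\cite{FG}; see also Tanaka \cite{T} and Fournier and Heydecker \cite{FHe}. The explicit form of the Maxwell
coefficients comes from \cite{V}. What we believe to be new is the comparison of square roots in dimension $3N$,
and the resulting couplings.

\vip
Apart from standard It\^o calculus, we quote three general theorems.

\vip
(A) \emph{Superposition principle} (Trevisan \cite[Theorem 2.5]{Tr}). Let $(g_t)_{t\in[0,T]}$ be a weakly
continuous family of probability measures solving a Fokker--Planck equation whose Borel drift and diffusion
matrix are integrable for $g_t(dv)dt$. Then the associated martingale problem has a continuous
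solution with time marginals $g_t$.

\vip
(B) \emph{Doob's representation} (see \cite[Theorem 18.12]{Kal}). Let $\cM$ be a continuous local martingale
in $\rr^n$ with $\cM_0=0$ and $d\langle\cM\rangle_t=\Sigma_t\Sigma_t^*dt$, where $\Sigma$ is a progressive
$n\times m$ matrix process. Then $\cM=\int\Sigma\,dB$ for some $m$-dimensional Brownian motion $B$ on a standard
extension of the filtered space. (Such an extension preserves laws and martingales.)

\vip
(C) \emph{Empirical measures} (\cite[Theorem 1]{FG15} with $d=3$, $p=2$, $q=5$). If $x\sim g^{\otimes N}$ with
$g\in\cP_5(\rd)$, then, with a universal constant $C$,
\begin{equation}\label{iid}
\E[\cW_2^2(\mu_x,g)]\le C\,m_5(g)^{2/5}N^{-1/2}.
\end{equation}

\subsection{Plan of the paper}
Section \ref{secproc} contains the estimates on the coefficients and the construction of the processes.
Moments are bounded in Section \ref{secmom}. The coupling lemma is proved in Section \ref{seccentral}.
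We apply it to hard potentials in Section \ref{sechard} and to Maxwell molecules in Section \ref{secmax}.

\section{The coefficients, the particle system and the Landau process}\label{secproc}

\begin{lem}\label{coef}
For all $x,y\in\rd$,
\begin{gather}
\|\sigma(x)-\sigma(y)\|^2\le2\big||x|^{\gamma/2}x-|y|^{\gamma/2}y\big|^2\le5(|x|^\gamma+|y|^\gamma)|x-y|^2,\label{lip}\\
(x-y)\cdot(b(x)-b(y))+\|\sigma(x)-\sigma(y)\|^2\le2|y|^\gamma|x-y|^2.\label{tanaka}
\end{gather}
\end{lem}

\begin{proof}
By continuity we may assume that $x,y\neq0$. If $c$ is the cosine of their angle, then
$\Tr\Pi_{x^\perp}\Pi_{y^\perp}=1+c^2\ge2c$. Since $\|\sigma(x)\|^2=2|x|^{2+\gamma}$, this gives the first inequality
in \eqref{lip}. The second holds because the differential of $z\mapsto|z|^{\gamma/2}z$ has operator norm at most
$\frac32|z|^{\gamma/2}$.

Using the first inequality and expanding, we bound the left side of \eqref{tanaka} by
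$2(x\cdot y)(|x|^{\gamma/2}-|y|^{\gamma/2})^2$. Let $r=|x|\land|y|$ and $s=|x|\lor|y|$. As
$s^{\gamma/2}-r^{\gamma/2}\le s^{\gamma/2}(1-r/s)$, this is at most $2rs^{\gamma-1}(s-r)^2\le2r^\gamma|x-y|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wp}]
The maps $b$ and $\sigma$ are locally Lipschitz, so there is a unique solution up to an explosion time.
Before that time, for $\varphi\in C^2(\rd)$, It\^o's formula gives
\begin{equation}\label{ito}
d\!\int\!\varphi\,d\mu^N_t=\iint L\varphi\,d\mu^N_td\mu^N_t\,dt
+N^{-3/2}\sum_{i<j}\big(\nabla\varphi(V^i_t)-\nabla\varphi(V^j_t)\big)\cdot\sigma(V^i_t-V^j_t)\,dB^{ij}_t .
\end{equation}
For $\varphi(v)=v_k$ and $\varphi(v)=|v|^2$, the function $L\varphi(v,y)$ equals $b_k(v-y)$ and
$2|v-y|^\gamma(|y|^2-|v|^2)$ respectively, and is antisymmetric. The stochastic term vanishes as well, because
$\sigma(z)z=0$. Hence momentum and energy are constant, and there is no explosion.
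\end{proof}

A weak solution $(f_t)_{t\ge0}$ solves the linear Fokker--Planck equation with drift $b(f_t,\cdot)$ and diffusion
matrix $a(f_t,\cdot)$. It is weakly continuous by \eqref{weak}, and the bound on $m_{2+\gamma}(f_t)$ gives the
integrability required in (A). So on every interval $[0,T]$ there is a continuous process $W$ such that
\begin{equation}\label{lp}
W_t\sim f_t,\qquad dW_t=b(f_t,W_t)\,dt+d\cM_t,\qquad d\langle\cM\rangle_t=a(f_t,W_t)\,dt,
\end{equation}
where $\cM$ is a continuous local martingale. We call it a \emph{Landau process}.

\section{Moments}\label{secmom}

One classical Povzner-type computation (compare \cite{DV,FG}) gives all the bounds we need.

\begin{prop}\label{mom}
Assume that $M_p<\infty$ for all $p\geq2$.

(i) The momentum and the energy of $f_t$ are constant, and for $p\ge4$,
$$
\sup_{t\ge0}\big(m_p(f_t)+\E[m_p(\mu^N_t)]\big)\le C_p(1+M_{p+\gamma}).
$$

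(ii) If $\alpha\in(0,2)$, then $\cE_\alpha(f_t)\le e\,\cE_\alpha(f_0)+Ct$, where $C$ depends only on $\alpha$, $\gamma$ and
an upper bound for $M_5$.
\end{prop}

\begin{proof}
{\it Step 1.} Let $\varphi(v)=g(|v|^2)$, where $g\in C^2([0,\infty))$ satisfies $g'\ge0$ and $sg''(s)\le\kappa(s)g'(s)$
for some function $\kappa\ge0$. With $g',g'',\kappa$ evaluated at $|v|^2$,
\begin{align*}
L\varphi(v,y)&=2|v-y|^\gamma\big[g'\,(|y|^2-|v|^2)+g''\,(|v|^2|y|^2-(v\cdot y)^2)\big]\\
&\le2g'\,|v-y|^\gamma\big[(1+\kappa)|y|^2-|v|^2\big].
\end{align*}
We have $|v-y|^\gamma\le|v|^\gamma+|y|^\gamma$. We also have $2|v-y|^\gamma|v|^2\ge|v|^{2+\gamma}-4|v|^\gamma|y|^2$, as one sees by
considering separately $|y|\le|v|/2$ and $|y|>|v|/2$. So for any $\mu\in\cP_{2+\gamma}(\rd)$,
\begin{equation}\label{povzner}
\int L\varphi(v,y)\mu(dy)\le g'\,\big[-|v|^{2+\gamma}+(6+2\kappa)\big(m_2(\mu)|v|^\gamma+m_{2+\gamma}(\mu)\big)\big].
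\end{equation}
This applies to $\varphi(v)=|v|^p$, $p\ge4$, with $\kappa=p/2-1$. It also applies to
$\varphi(v)=\exp((1+|v|^2)^{\alpha/2})$, with $\kappa(s)=(1+s)^{\alpha/2}$.

\vip
{\it Step 2.} In both cases the bracket in \eqref{povzner} is negative for large $|v|$, because $\alpha<2$. So the right side
is bounded above by a constant depending only on $\varphi$, $\gamma$ and a bound for $m_{2+\gamma}(\mu)$.
Apply It\^o's formula to $\varphi(W_t)$, with $W$ as in \eqref{lp}. By localization and Fatou's lemma,
\begin{equation}\label{linear}
\int\varphi\,df_t\le\int\varphi\,df_0+Ct\qquad(t\le T),
\end{equation}
where $C$ depends only on $\varphi$, $\gamma$ and a bound for $\sup_{[0,T]}m_{2+\gamma}(f_t)$.
In particular all moments of $f_t$ are locally bounded in time. Hence \eqref{weak} extends to the functions
$\varphi\in C^2(\rd)$ that grow polynomially together with their first two derivatives. The conservation laws follow by
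antisymmetry, as in the proof of Proposition \ref{wp}.

\vip
{\it Step 3.} Take $\varphi(v)=|v|^p$ with $p\ge4$ and write $m_q=m_q(\mu)$. Since $q\mapsto m_q$ is log-convex,
$m_{p-2}m_{2+\gamma}\le m_2m_{p+\gamma-2}$. Integrating \eqref{povzner} in $v$, then using Young's inequality and
$m_{p+\gamma}\ge m_p-1$, we find
$$
\iint L\varphi\,d\mu\,d\mu\le\frac p2\big[-m_{p+\gamma}+2(p+4)m_2m_{p+\gamma-2}\big]
\le-m_p+C_p\big(1+m_2^{(p+\gamma)/2}\big).
$$
We insert this in \eqref{weak} and in \eqref{ito}. The stochastic term in \eqref{ito} is a true martingale, since
$|V_t|=|V_0|$ has moments of all orders. By conservation of energy and Jensen's inequality, both $h(t)=m_p(f_t)$ and
$h(t)=\E[m_p(\mu^N_t)]$ satisfy $h'\le-h+C_p(1+M_{p+\gamma})$. This proves (i). In particular
$\sup_{t\geq0}m_{2+\gamma}(f_t)\le C(1+M_5)$, so (ii) follows from \eqref{linear}.
\end{proof}

\section{A coupling lemma}\label{seccentral}

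We first recall two matrix inequalities, which go back to Powers and St\o rmer \cite{PS} and to Araki and
Yamagami \cite{AY}. The second one is needed only for Maxwell molecules.

\begin{lem}\label{sqrt}
(i) For symmetric nonnegative $n\times n$ matrices $A$ and $D$,
$$\|A^{1/2}-D^{1/2}\|^2\le\sqrt n\,\|A-D\|.$$

(ii) For square integrable random $n\times m$ matrices $X$ and $Y$,
$$\|\E[XX^*]^{1/2}-\E[YY^*]^{1/2}\|^2\le2\,\E[\|X-Y\|^2].$$
\end{lem}

\begin{proof}
Let $H,H'$ be symmetric matrices with eigenvalues $\lambda_k,\lambda'_l$ and orthonormal eigenbases $(e_k),(e'_l)$.
For any function $\psi$, we have $e_k\cdot(\psi(H)-\psi(H'))e'_l=(\psi(\lambda_k)-\psi(\lambda'_l))\,e_k\cdot e'_l$, whence
\begin{equation}\label{spec}
\|\psi(H)-\psi(H')\|^2=\sum_{k,l}c_{kl}\,(\psi(\lambda_k)-\psi(\lambda'_l))^2,\qquad c_{kl}=(e_k\cdot e'_l)^2 .
\end{equation}
For (i), take $H=A$ and $H'=D$, so that $\sum_{k,l}c_{kl}=n$. By \eqref{spec} and the Cauchy--Schwarz inequality,
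$\|A^{1/2}-D^{1/2}\|^2\le\sum_{k,l}c_{kl}|\lambda_k-\lambda'_l|\le\sqrt n\,\|A-D\|$.

Both sides of (ii) depend only on $G=\E[ZZ^*]$, where $Z=\binom XY$. Replacing $Z$ by $G^{1/2}$, we may assume
that $X$ and $Y$ are deterministic. Take
$H=\left(\begin{smallmatrix}0&X\\X^*&0\end{smallmatrix}\right)$ and
$H'=\left(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\right)$. By \eqref{spec},
$\||H|-|H'|\|^2\le\|H-H'\|^2=2\|X-Y\|^2$, and the upper left block of $|H|-|H'|$ is $(XX^*)^{1/2}-(YY^*)^{1/2}$.
\end{proof}

The next lemma writes a martingale as a stochastic integral with a prescribed integrand, up to a remainder.

\begin{lem}\label{central}
Let $\cM$ be a continuous local martingale in $\rr^n$ with $\cM_0=0$ and $d\langle\cM\rangle_t=A_t\,dt$. Let $\Sigma$ be a
progressive $n\times m$ matrix process, locally square integrable in time. On a standard extension of the
filtered space, there are an $m$-dimensional Brownian motion $B$ and a continuous local martingale $R$ such that
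$$
d\cM_t=\Sigma_t\,dB_t+dR_t,\qquad d\Tr\langle R\rangle_t=\rho_t\,dt,\qquad\rho_t\le\sqrt n\,\|A_t-\Sigma_t\Sigma_t^*\|.
$$
\end{lem}

\begin{proof}
By (B), $\cM=\int A^{1/2}d\beta$ for some Brownian motion $\beta$ in $\rr^n$. By (B) again, the local martingale
$\int(\Sigma\Sigma^*)^{1/2}d\beta$ equals $\int\Sigma\,dB$ for some Brownian motion $B$ in $\rr^m$. Thus
$R=\int(A^{1/2}-(\Sigma\Sigma^*)^{1/2})\,d\beta$, and Lemma \ref{sqrt}-(i) applies.
\end{proof}

We will use the lemma as follows. Suppose that $dZ_t=h_t\,dt+G_t\,dB_t\pm dR_t$, where $Z,h,G,\rho$ have moments
of all orders, locally bounded in time. By It\^o's formula and the Cauchy--Schwarz inequality for brackets, for any
$\theta>0$ and almost every $t$,
\begin{equation}\label{energy}
\frac d{dt}\E[|Z_t|^2]\le\E\big[2Z_t\cdot h_t+(1+\theta)\|G_t\|^2+(1+\theta^{-1})\rho_t\big].
\end{equation}
In both applications, the integrability follows from Proposition \ref{mom}.

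\section{Propagation of chaos}\label{sechard}

From now on, $C$ denotes constants with the dependence allowed in the relevant part of Theorem \ref{main}.

\subsection{The setting}\label{setting}
This subsection is common to both parts. Let $W_0\sim f_0^{\otimes N}$ be independent of $V_0$. Since
\eqref{kac} is invariant in law under relabelling of the particles, the law of $\mu^N_t$ depends only on that of
$\mu^N_0$. We may therefore reorder the coordinates of $V_0$, by a permutation depending measurably on $(V_0,W_0)$, so that
$N^{-1}|V_0-W_0|^2=\cW_2^2(\mu^N_0,\mu_{W_0})$. By \eqref{iid} and the triangle inequality,
\begin{equation}\label{init}
N^{-1}\E[|V_0-W_0|^2]\le C\delta .
\end{equation}
We will build a solution $V$ of \eqref{kac} and a process $W$, starting from these values, with
$W_t\sim f_t^{\otimes N}$. Then \eqref{iid} and Proposition \ref{mom} give
\begin{equation}\label{reduc}
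\E[\cW_2^2(\mu^N_t,f_t)]\le2N^{-1}\E[|V_t-W_t|^2]+CN^{-1/2},
\end{equation}
so that only $N^{-1}\E[|V_t-W_t|^2]$ has to be estimated.

\subsection{Hard potentials}

\begin{proof}[Proof of Theorem \ref{main}-(ii)]
Since $\E[\cW_2^2(\mu^N_t,f_t)]\le2M_2$, we may assume that $\delta<1$.

\vip
{\it Step 1: the coupling.} Let $W=(W^1,\dots,W^N)$ consist of independent Landau processes on $[0,T]$, independent
of the given initial condition, which we then reorder as above. In the filtration generated by $V_0$ and $W$,
$$
dW_t=\bb^f_t\,dt+d\cM_t,\qquad d\langle\cM\rangle_t=D_t\,dt,
$$
where $\bb^f_t=(b(f_t,W^i_t))_{i\le N}$ and $D_t$ is block diagonal with blocks $a(f_t,W^i_t)$. We have
$$
a(\mu_{W_t},W^i_t)-a(f_t,W^i_t)=\frac1N\sum_{j=1}^N\big[a(W^i_t-W^j_t)-a(f_t,W^i_t)\big].
$$
Given $W^i_t$, the terms with $j\ne i$ are independent and centered. So this matrix has mean square at most $C/N$, and the
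same holds with $b$ in place of $a$. The off-diagonal blocks in \eqref{blocks} have mean square at most $C/N^2$.
Summing over the blocks,
\begin{equation}\label{consist}
\E[\|A(W_t)-D_t\|^2]+\E[|\bb(W_t)-\bb^f_t|^2]\le C.
\end{equation}
Lemma \ref{central}, with $n=3N$ and $\Sigma_t=S(W_t)$, now gives a Brownian motion $B=(B^{ij})_{i<j}$ such that
$$
dW_t=\bb^f_t\,dt+S(W_t)\,dB_t+dR_t,\qquad\E[\rho_t]\le C\sqrt N .
$$
We let $V$ be the solution of \eqref{kac} starting from $V_0$ and driven by this $B$. It has the required law: $V_0$ is
measurable at time $0$, hence independent of $B$.

\vip
{\it Step 2: a differential inequality.} Put $u(t)=N^{-1}\E[|V_t-W_t|^2]$ and $\theta=\delta^{\eta/2}\in(0,1)$. We apply
\eqref{energy} to $Z=V-W$. By \eqref{consist}, replacing $\bb^f_t$ by $\bb(W_t)$ costs at most
$2N^{-1}\E[|Z_t||\bb(W_t)-\bb^f_t|]\le u(t)+C/N$. Therefore
$$
u'(t)\le\frac1N\E\big[2Z_t\cdot(\bb(V_t)-\bb(W_t))+(1+\theta)\|S(V_t)-S(W_t)\|^2\big]+u(t)+\frac{C}{\theta\sqrt N}.
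$$
Let $I,J$ be uniform on $\{1,\dots,N\}$, independent of each other and of everything else. Set $X=V^I_t-V^J_t$ and
$Y=W^I_t-W^J_t$. Since $b$ is odd, the first term on the right equals
$$
\E\big[(X-Y)\cdot(b(X)-b(Y))+(1+\theta)\|\sigma(X)-\sigma(Y)\|^2\big].
$$
By Lemma \ref{coef} and the inequality $N^{-1/2}\le\delta$, we obtain
\begin{equation}\label{diffineq}
u'(t)\le7\,\E[\xi\,|X-Y|^2]+u(t)+C\delta^{1-\eta/2},\qquad\text{where }\ \xi=|Y|^\gamma+\theta|X|^\gamma .
\end{equation}

{\it Step 3: truncation.} By Proposition \ref{mom}, $X$ and $Y$ have bounded moments of all orders. As $\alpha>\gamma$, the same
proposition bounds $\E[\exp(k|Y|^\gamma)]\le\int\exp(2k|v|^\gamma)f_t(dv)$ on $[0,T]$, for every $k>0$.
Choose $\lambda=\frac{\eta}{28T}\log(1/\delta)$ and $k=56T/\eta$. Markov's inequality gives
$$
\Pr(\xi>\lambda+1)\le e^{-k\lambda}\,\E[e^{k|Y|^\gamma}]+\theta^{4/\eta}\,\E[|X|^{4\gamma/\eta}]\le C\delta^2 .
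$$
Moreover $\E[|X-Y|^2]=\E[|Z^I_t-Z^J_t|^2]\le2u(t)$. By the Cauchy--Schwarz inequality,
$$
\E[\xi\,|X-Y|^2]\le2(\lambda+1)u(t)+\E[\xi^2|X-Y|^4]^{1/2}\Pr(\xi>\lambda+1)^{1/2}\le2(\lambda+1)u(t)+C\delta .
$$
Thus \eqref{diffineq} yields $u'\le(14\lambda+15)u+C\delta^{1-\eta/2}$. By \eqref{init} and Gronwall's lemma,
$$
\sup_{[0,T]}u\le C\delta^{1-\eta/2}e^{14\lambda T}=C\delta^{1-\eta},
$$
and \eqref{reduc} completes the proof.
\end{proof}

\section{Time uniformity in the Maxwell case}\label{secmax}

Here $\gamma=0$, so that $a(z)=|z|^2\Id-zz^*$ is quadratic, $b(z)=-2z$, and \eqref{lip} reads
$\|\sigma(x)-\sigma(y)\|^2\le2|x-y|^2$. The only moments that enter the constants are $m_5(f_t)$ and
$\E[m_4(\mu^N_t)]$, which are at most $C(1+M_5)$ for all $t\ge0$.

\subsection{The coefficients}
For $\mu\in\cP_2(\rd)$ with mean $\bar\mu$, put $Q(\mu)=\int a(y-\bar\mu)\mu(dy)$. Then
\begin{equation}\label{split}
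b(\mu,v)=-2(v-\bar\mu),\qquad a(\mu,v)=a(v-\bar\mu)+Q(\mu).
\end{equation}
We denote by $\bar v$ and $\bar w$ the means of $\mu^N_t$ and $f_t$, which do not depend on $t$. We also set
$$
\Phi_t(Q)=e^{-6t}Q+\tfrac13(1-e^{-6t})(\Tr Q)\Id,\qquad Q^N_t=\Phi_t(Q(\mu^N_0)),\qquad Q_t=\Phi_t(Q(f_0)).
$$

\begin{lem}\label{cov}
For all $t\ge0$,

(i) $Q(f_t)=Q_t$ and $\E[\|Q(\mu^N_t)-Q^N_t\|^2]\le C/N$;

(ii) $\|(Q^N_t)^{1/2}-Q_t^{1/2}\|^2\le4\cW_2^2(\mu^N_0,f_0)$.
\end{lem}

\begin{proof}
If $\varphi$ is a quadratic polynomial with Hessian $H$, and $z=v-y$, then
$$
\tfrac12[L\varphi(v,y)+L\varphi(y,v)]=\tfrac12|z|^2\Tr H-\tfrac32z\cdot Hz .
$$
Applied to the entries of $\varphi=a(\cdot-\bar\mu)$, this gives the matrix $(\Tr a(z))\Id-3a(z)$. As
$\iint a(v-y)\mu(dv)\mu(dy)=2Q(\mu)$, we get
$$
\iint L\varphi\,d\mu\,d\mu=2(\Tr Q(\mu))\Id-6Q(\mu).
$$
The means of $f_t$ and $\mu^N_t$ and the traces of $Q(f_t)$ and $Q(\mu^N_t)$ are constant in time.
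Hence \eqref{weak} gives $Q(f_t)=Q_t$, and \eqref{ito} gives
$$
Q(\mu^N_t)=Q^N_t+\int_0^te^{-6(t-s)}dK_s,
$$
where $K$ is the stochastic term of \eqref{ito}. The bracket of each entry of $K$ has derivative at most
$CN^{-3}\sum_{i<j}|V^i_s-V^j_s|^4\le CN^{-1}m_4(\mu^N_s)$. This proves (i).

For (ii), consider the $3\times6$ matrix
$$
\Lambda(z)=\Big(e^{-3t}\sigma(z),\ \big[\tfrac23(1-e^{-6t})\big]^{1/2}|z|\,\Id\Big).
$$
It satisfies $\Lambda(z)\Lambda(z)^*=\Phi_t(a(z))$ and $\|\Lambda(z)-\Lambda(z')\|^2\le2|z-z'|^2$. Fix a realization of $\mu^N_0$, and
let $(\zeta,\zeta')$ be an optimal coupling of $\mu^N_0$ and $f_0$. Apply Lemma \ref{sqrt}-(ii) to $X=\Lambda(\zeta-\bar v)$ and
$Y=\Lambda(\zeta'-\bar w)$, for which $\E[XX^*]=Q^N_t$ and $\E[YY^*]=Q_t$. The claim follows, since centering $\zeta-\zeta'$
can only decrease its second moment.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}-(i)]
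{\it Step 1: the coupling.} Take $(V_0,W_0)$ as in Subsection \ref{setting}, and let $V$ solve \eqref{kac} with Brownian
motions independent of $(V_0,W_0)$. Let $\Sigma_t$ be the block diagonal $3N\times6N$ matrix with blocks
$(\sigma(V^i_t-\bar v),(Q^N_t)^{1/2})$. By \eqref{blocks}, \eqref{split} and Lemma \ref{cov}-(i),
$$
\E[\|A(V_t)-\Sigma_t\Sigma_t^*\|^2]=N\,\E[\|Q(\mu^N_t)-Q^N_t\|^2]+\frac1{N^2}\sum_{i\ne j}\E[\|a(V^i_t-V^j_t)\|^2]\le C.
$$
We apply Lemma \ref{central} to the martingale part of $V$. It gives $2N$ independent Brownian motions
$\beta^i,\tilde\beta^i$ in $\rd$, independent of $(V_0,W_0)$, such that
$$
dV^i_t=-2(V^i_t-\bar v)\,dt+\sigma(V^i_t-\bar v)\,d\beta^i_t+(Q^N_t)^{1/2}d\tilde\beta^i_t+dR^i_t,\qquad\E[\rho_t]\le C\sqrt N .
$$
We define $W^i$, starting from $W^i_0$, by
$$
dW^i_t=-2(W^i_t-\bar w)\,dt+\sigma(W^i_t-\bar w)\,d\beta^i_t+Q_t^{1/2}d\tilde\beta^i_t .
$$
This equation has deterministic coefficients, Lipschitz in space. So the $W^i$ are i.i.d., and the associated martingale
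problem is well posed. By \eqref{split} and Lemma \ref{cov}-(i), the Landau process \eqref{lp} solves the same
martingale problem on any $[0,T]$. Hence $W_t\sim f_t^{\otimes N}$ for all $t\ge0$.

\vip
{\it Step 2: contraction.} Put $Z^i_t=(V^i_t-\bar v)-(W^i_t-\bar w)$ and $u(t)=N^{-1}\E[|Z_t|^2]$. The drift of $Z$ is $-2Z$.
By \eqref{energy} with $\theta=1/2$, \eqref{lip} and Lemma \ref{cov}-(ii),
$$
u'(t)\le-4u(t)+\tfrac32\big(2u(t)+4\,\E[\cW_2^2(\mu^N_0,f_0)]\big)+CN^{-1/2}\le-u(t)+C\delta .
$$
Since $|\bar v-\bar w|\le\cW_2(\mu^N_0,f_0)$, \eqref{init} gives $u(0)\le C\delta$, so that $\sup_{t\ge0}u(t)\le C\delta$.
For the same reason, $N^{-1}\E[|V_t-W_t|^2]\le2u(t)+2\delta$. We conclude by \eqref{reduc}.
\end{proof}

\end{document}
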